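\documentclass[10pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Multi-marginal optimal transport in $L^\infty$: existence and non-existence of Monge solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the problem of coupling $m$ measures on $\R^n$ so that every matched $m$-tuple fits in a ball of the smallest possible radius. This is the barycenter problem for the Wasserstein distance $W_\infty$. We prove that absolute continuity of the first marginal guarantees a Monge solution if and only if $n\leq2$ or $m\leq3$. The positive part extends the two marginal theorem of Champion, De Pascale and Juutinen.

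The negative part shows that the theorem of Gangbo and \'Swi\c{e}ch, known to hold for barycenter costs of every exponent $2\leq p<\infty$, fails at $p=\infty$. In our examples the first marginal is an arbitrary compactly supported, absolutely continuous measure. The others can be chosen to vanish on all rectifiable hypersurfaces or, with two exceptions, to be absolutely continuous.
\end{abstract}

\section{Introduction}

In $L^\infty$ optimal transportation, two distributions of mass are coupled so that the longest distance travelled is as short as possible. The optimal value is the Wasserstein distance $W_\infty$. The objective is not linear in the coupling, the usual Kantorovich potentials are unavailable, and minimizers are typically far from unique. Nevertheless, Champion, De Pascale and Juutinen \cite{CDJ} proved that some minimizer is induced by a map whenever the first marginal is absolutely continuous. Other two marginal costs are treated in \cite{Jyl,BDK}.

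The same question can be asked for several marginals. Let $\mu_1,\dots,\mu_m$, $m\geq2$, be compactly supported Borel probability measures on $\R^n$, and let
\[
R(x_1,\dots,x_m)=\min_{z\in\R^n}\max_{1\leq i\leq m}|x_i-z|
\]
be the radius of the smallest ball containing $x_1,\dots,x_m$. We consider
\begin{equation}\tag{MK$_\infty$}\label{MK}
r:=\min_\gamma\|R\|_{L^\infty(\gamma)},
\end{equation}
where $\gamma$ ranges over the measures on $(\R^n)^m$ with marginals $\mu_1,\dots,\mu_m$. A minimizer of the form $(Id,T_2,\dots,T_m)_\#\mu_1$ is called a \textit{Monge solution}. For $m=2$ we have $R=|x_1-x_2|/2$, which is the problem of \cite{CDJ}.

Problem \eqref{MK} is the limit, as $p\to\infty$, of the problems of minimizing $\int c_p\,d\gamma$, where
\begin{equation}\label{cp}
c_p(x_1,\dots,x_m)=\min_{z\in\R^n}\frac1m\sum_{i=1}^m|x_i-z|^p .
\end{equation}
These are well understood. For $p=2$, Gangbo and \'Swi\c{e}ch \cite{GS} proved that the minimizer is unique and of Monge form if the marginals vanish on $(n-1)$-rectifiable sets, and Agueh and Carlier \cite{AC} related it to the Wasserstein barycenter. Pass \cite{P} treated smooth non-degenerate costs of the type $\min_z\sum_ic_i(x_i,z)$, which come from the matching models of \cite{CE,CMN}; see also \cite{KP}. Brizzi, Friesecke and Ried \cite{BFR} obtained a unique Monge solution for \eqref{cp}, for all $n$ and $m$, if $2\leq p<\infty$ and $\mu_1$ is absolutely continuous. They also covered $1<p<2$ when all marginals are absolutely continuous; see \cite{BP} for further results on these barycenters. For multi-marginal $L^\infty$ problems, De Pascale and Kausamo \cite{DK} proved that a form of cyclical monotonicity implies optimality. To our knowledge, the existence of Monge solutions to \eqref{MK} has remained open for $m\geq3$ and $n\geq2$.

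Our goal is to settle this question under the hypothesis of \cite{CDJ}, that $\mu_1$ is absolutely continuous. In contrast with finite $p\geq2$, the answer depends on $n$ and $m$:
\begin{itemize}
\item If $n\leq2$ or $m\leq3$, a Monge solution exists for all $\mu_2,\dots,\mu_m$ (Theorem \ref{main}).
\item If $n\geq3$ and $m\geq4$, then for \textit{every} such $\mu_1$ there are $\mu_2,\dots,\mu_m$ for which no Monge solution exists. They can be chosen to satisfy the hypothesis of Gangbo and \'Swi\c{e}ch (Theorem \ref{ex1}). They can instead be chosen so that all but two are absolutely continuous and the minimizer is unique (Theorem \ref{ex2}).
\end{itemize}
We do not decide whether a Monge solution exists when $n\geq3$, $m\geq4$ and every marginal is absolutely continuous.

For finite $p$, the arguments of \cite{P,BFR} compare pairs of matched tuples in order to bound the inverse of the map sending a tuple to its center $z$. A volume estimate then shows that the law of $z$ is absolutely continuous, and two marginal theory expresses each $x_i$ as a function of $z$. We also use the law of $z$, pairwise comparisons and volume estimates. Here, however, the law of $z$ can be singular and $z$ need not determine the tuple, so two further ingredients are needed.

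The first is a secondary variational problem, whose cost is a steeper variant of Brenier's relativistic cost \cite{B}. For its solution, $x_1$ determines $z$, and $z$ determines the tuple outside countably many Lipschitz hypersurfaces. On these hypersurfaces, the splitting of mass does no harm provided that $x_1$ has no atoms conditionally on $z$, since $x_1$ can then be used to choose the other points.

The second ingredient is a proof that such atoms carry no mass where the constraint $|x_1-z|\leq r$ is tight. In the plane this is a dimension count. For three marginals, the centers need not lie on a $C^2$ hypersurface and we have no Lipschitz estimate for the tuple. We obtain square root estimates instead, and exploit them by packing boxes whose sides have lengths $\delta$ and $\delta^2$. When $n\geq3$ and $m\geq4$ there is enough room to force the centers onto a rough set on which $z$ determines $x_1$ but not $x_2$, and this gives the counterexamples.

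Section 2 introduces the secondary problem. Section 3 contains the volume estimates, and Section 4 the existence theorem. The counterexamples and their consequences are in Section 5.

\section{Preliminaries}

We write $|A|$ for the Lebesgue outer measure of a set $A$ and $A^\delta$ for its closed $\delta$-neighbourhood. The open unit ball is $B$. A \textit{Lipschitz hypersurface} is the graph of a Lipschitz function over a hyperplane, or a point if $n=1$.

\subsection{Teams and centers}

The function $R$ is $1$-Lipschitz in each variable, and the center $\bar z(x)$ of the smallest enclosing ball depends continuously on $x=(x_1,\dots,x_m)$. The minimum in \eqref{MK} is attained, by compactness. If $r=0$, the minimizer is concentrated on the diagonal and is a Monge solution. Otherwise we rescale, and \textit{assume in Sections 2--4 that $r=1$}.

A \textit{team} is a point $(z,x_1,\dots,x_m)$ with $|x_i-z|\leq1$ for all $i$. We call $z$ its \textit{center} and write $d_i=x_i-z$. A \textit{matching} is a probability measure on the set of teams whose $x_i$-marginal is $\mu_i$ for each $i$. The $x$-marginal of a matching solves \eqref{MK}, and each solution $\gamma$ gives the matching $(\bar z,Id)_\#\gamma$. As in \cite{CE}, gluing couplings along a common law of $z$ shows that
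\[
r=\min_\nu\max_iW_\infty(\mu_i,\nu).
\]

\subsection{A secondary problem}

For $|d|\leq1$ and for a team $(z,x)$, set
\[
h(d)=-(1-|d|^2)^{1/4},\qquad H(z,x)=\sum_{i=1}^mh(x_i-z).
\]
The function $h$ is continuous and strictly convex. It is negative in $B$ and zero on $\partial B$. Matchings form a non-empty weakly compact set, so one of them, $\pi$, minimizes $\int H\,d\pi$.

Let $\nu$ be the law of $z$ under $\pi$, and let $\pi_i^z$ be the conditional law of $x_i$ given $z$. The objective depends only on the laws of the pairs $(z,x_i)$, so we may assume that
\begin{equation}\label{product}
d\pi=d\pi_1^z(x_1)\cdots d\pi_m^z(x_m)\,d\nu(z).
\end{equation}
We fix this $\pi$ and put $S=\spt\pi$. Since $S$ is closed, there is a Borel set $G$ with $\nu(G)=1$ such that
\begin{equation}\label{supports}
\{z\}\times\spt\pi_1^z\times\dots\times\spt\pi_m^z\subseteq S\qquad\text{for all }z\in G.
\end{equation}

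\begin{lemma}\label{exchange}
Let $(z,x),(z',x')\in S$.
\begin{enumerate}
\item[(a)] If $|x_i'-z|<1$ and $|x_i-z'|<1$ for some $i$, then
\[
h(x_i'-z)+h(x_i-z')\geq h(x_i-z)+h(x_i'-z').
\]
In particular, $|x_i-z|$ and $|x_i'-z'|$ are not both equal to $1$.
\item[(b)] Let $y,y'$ be obtained from $x,x'$ by exchanging $x_i$ and $x_i'$ for a (possibly empty) set of indices $i$. If $|y_i-\zeta|<1$ and $|y_i'-\zeta'|<1$ for all $i$, then
\[
H(\zeta,y)+H(\zeta',y')\geq H(z,x)+H(z',x').
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that one of the inequalities fails. By continuity, the same modification produces two teams of strictly lower total cost from every pair of teams in $V\times V'$, where $V,V'$ are small neighbourhoods in $S$ of the given teams. Here each team keeps its own center in case (a), and the new centers are the fixed points $\zeta,\zeta'$ in case (b).

Let $\sigma,\sigma'$ be the normalized restrictions of $\pi$ to $V,V'$, and choose $t>0$ with $t(\sigma+\sigma')\leq\pi$. Remove $t(\sigma+\sigma')$ from $\pi$, and add $t$ times the laws of the two new teams under $\sigma\otimes\sigma'$. This gives a matching of lower cost, a contradiction.
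\end{proof}

\begin{lemma}\label{balance}
If a team in $S$ has $|d_i|=1$ for some $i$, then $0$ is in the convex hull of $\{d_j:|d_j|=1\}$.
\end{lemma}

\begin{proof}
Otherwise there is a vector $v$ with $\ip{v}{d_j}>0$ whenever $|d_j|=1$. Move the center to $z+sv$, with $s>0$ small. All distances become less than $1$. The terms of $H$ with $|d_j|=1$ decrease by at least a constant times $s^{1/4}$, and the others change by $O(s)$. This contradicts Lemma \ref{exchange}(b), applied to two copies of the team.
\end{proof}

\subsection{Splitting occurs only on hypersurfaces}

Let $S_i$ be the projection of $S$ onto the variables $(z,x_i)$. The next lemma is a two marginal statement of the kind found in \cite{CDJ,JS,Jyl}. We include a proof for our cost.

\begin{lemma}\label{split}
For each $i$, the set of $z$ paired in $S_i$ with more than one $x_i$ is covered by countably many Lipschitz hypersurfaces. So is the set of $x_i$ paired in $S_i$ with more than one $z$.
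\end{lemma}

\begin{proof}
Fix $d\neq d'$ in $\overline B$ and put $v=(d-d')/|d-d'|$. We claim that there is $\eps>0$ with the following property. If $a,a'\in\overline B$ are within $\eps$ of $d,d'$ respectively, and
\begin{equation}\label{cone}
0<|w|<\eps,\qquad\big|w/|w|-v\big|<\eps,
\end{equation}
then $a-w$ and $a'+w$ lie in $B$ and
\begin{equation}\label{gain}
h(a-w)+h(a'+w)<h(a)+h(a').
\end{equation}
Note that $\ip dv>0$ if $|d|=1$, and $\ip{d'}v<0$ if $|d'|=1$. This gives the first assertion. For $0<s\leq1$, the derivative of $h(a-sw)+h(a'+sw)$ in $s$, divided by $|w|$, is
\[
\ip{\nabla h(a'+sw)}{w/|w|}-\ip{\nabla h(a-sw)}{w/|w|},
\]
where $\nabla h(q)=\frac12(1-|q|^2)^{-3/4}q$. As $\eps\to0$, this tends uniformly to $\ip{\nabla h(d')-\nabla h(d)}v<0$ if $d,d'\in B$, and to $-\infty$ otherwise. The claim follows.

Let $F$ be the set of $z$ that are paired in $S_i$ both with a point $z+a$ and with a point $z+a'$, for some $a,a'$ as in the claim. If $z$ and $z+w$ belong to $F$ and $w$ satisfies \eqref{cone}, then \eqref{gain} contradicts Lemma \ref{exchange}(a). Hence every subset of $F$ of diameter less than $\eps$ lies in a Lipschitz graph over $v^\perp$. Countably many of the neighbourhoods in the claim cover all pairs $d\neq d'$, which proves the first statement. The second is proved in the same way, with the roles of $z$ and $x_i$ reversed.
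\end{proof}

\subsection{Two facts from measure theory}

The first is the Lusin--Novikov theorem \cite[Theorem 18.10]{K}: the domain of a countable-to-one Borel map between Borel subsets of Euclidean spaces is a countable union of Borel sets on which the map is injective.

The second is the following \textit{randomization principle}. If $\kappa^z$ and $\lambda^z$ are Borel families of probability measures on Euclidean spaces, and each $\kappa^z$ is non-atomic, then there is a Borel map $\Theta$ with $\Theta(z,\cdot)_\#\kappa^z=\lambda^z$ for all $z$. To see this, identify both spaces with $\R$ by Borel isomorphisms, and compose the distribution function of $\kappa^z$ with the quantile function of $\lambda^z$.

\section{Volume estimates}

A \textit{sheet} is a compact set $K\subseteq\R^n$ together with continuous maps $d_1,\dots,d_m:K\to\overline B$ such that $|d_1|\equiv1$ and
\[
(z,x_1(z),\dots,x_m(z))\in S\quad\text{for all }z\in K,\qquad\text{where }x_i(z)=z+d_i(z).
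\]
In this section we show that $|x_1(K)|=0$ in three situations. The first does not use optimality.

\begin{lemma}\label{plane}
Let $n\leq2$, let $K$ be a compact subset of a Lipschitz hypersurface, and let $d_1:K\to\partial B$ be continuous. Then $\{z+d_1(z):z\in K\}$ is Lebesgue null.
\end{lemma}

\begin{proof}
For $n=1$ the set has at most one point. For $n=2$, parametrize the hypersurface by a Lipschitz curve $\Gamma(s)$. Our set is the image of the graph of a Borel function $\theta(s)$ under the Lipschitz map $(s,\theta)\mapsto\Gamma(s)+(\cos\theta,\sin\theta)$ of the plane. The graph is null, and so is its image.
\end{proof}

In the rest of this section $m=3$ and $n\geq3$. Given $z,z'\in K$, we write $w=z'-z$. Functions on $K$ are evaluated at $z$ when unprimed and at $z'$ when primed.

Since we are proving that a set is null, we may split $K$ into countably many compact pieces. In particular, we may assume that $K$ is \textit{$\eps$-small}, meaning that its diameter and the oscillations of the given vector fields are at most $\eps$. The positive constants $c,C$ below do not depend on $\eps$, which is taken sufficiently small.

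\begin{lemma}\label{antipodal}
Let $K$ be a sheet with $|K|=0$ on which $d_2=-d_1$. Then $|x_1(K)|=0$. The same holds if $d_3=-d_1$.
\end{lemma}

\begin{proof}
By symmetry we treat the first case. Write $e=d_1$ and $f=d_3$. After splitting $K$, there is $\kappa>0$ such that one of the following holds throughout $K$:
\begin{center}
(i) $|f|\leq1-\kappa$;\quad(ii) $f=e$;\quad(iii) $f=-e$;\quad(iv) $|f|=1$ and $|f-\ip fe\,e|\geq\kappa$.
\end{center}
We also assume that $K$ is $\eps$-small, and fix a value $f_0$ of $f$. For $z,z'\in K$ put
\[
u=e'-e,\qquad\rho(z,z')=|w|+|u|+|\ip ew|^{1/2}.
\]
Note that $\ip eu=-|u|^2/2$ and $|e+e'|^2=4-|u|^2$. Since $x_1'-x_1=w+u$, the first identity gives
\begin{equation}\label{boxvol}
\big|\{x_1(z'):z'\in K,\ \rho(z,z')\leq\delta\}\big|\leq C\delta^{n+1}.
\end{equation}

\medskip\noindent\textit{Step 1: a forbidden configuration.} There is $\eta>0$ such that no pair $z,z'\in K$ with $u\neq0$ satisfies
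\begin{equation}\label{forbid}
|w|\leq\eta|u|,\quad|\ip ew|\leq\eta|u|^2,\quad\ip{f_0}u\geq-\eta|u|,\quad|x_1-z'|<1 .
\end{equation}
We choose $\eta$ small in terms of $\kappa$, and then $\eps\leq\eta$ small. Suppose \eqref{forbid} holds. We have $x_1'-x_2=e+e'+w$ and $x_1-x_2'=e+e'-w$, and
\[
|e+e'\pm w|^2\leq4-|u|^2+(6\eta+\eta^2)|u|^2\leq4-|u|^2/2 .
\]
So each of the segments $[x_1',x_2]$ and $[x_1,x_2']$ has squared half-length at most $1-|u|^2/8$. Their midpoints are $\zeta=z+(w+u)/2$ and $\zeta'=z'-(w+u)/2$.

In case (i), exchange $x_1$ and $x_1'$ and use the centers $\zeta,\zeta'$. The four terms of the total cost with $i=1,2$ drop from $0$ to at most $-(|u|^2/8)^{1/4}$ each. The two distances with $i=3$ remain below $1-\kappa/2$, so the corresponding terms change by at most $C|u|$. As $|u|\leq\eps$, the cost decreases, contradicting Lemma \ref{exchange}(b).

In the other cases both old teams have cost $0$, so it is enough to produce new teams in which all distances are less than $1$. In case (iii) we use the exchange just described. In case (ii) we exchange $x_3$ along with $x_1$.

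In case (iv), again exchange $x_1$ and $x_1'$. Let $g$ be the component of $f$ orthogonal to $e+e'+w$. Then $|g|\geq\kappa/2$. For the tuple $(x_1',x_2,x_3)$ take the center $\zeta+\frac{|u|}3\frac g{|g|}$. Its squared distances to $x_1'$ and $x_2$ are at most $1-|u|^2/8+|u|^2/9<1$. Its squared distance to $x_3$ is at most
\[
1-\ip f{w+u}-\tfrac23|u||g|+|u|^2\leq1+(3\eta-\kappa/3+\eps)|u|<1 .
\]
For the tuple $(x_1,x_2',x_3')$ take the center $z'+s(f'-e')$ with $s>0$ small. It is at distance less than $1$ from $x_1$, by the last condition in \eqref{forbid}. The same is true for $x_2'$ and $x_3'$, because $f'-e'$ has positive inner product with both $-e'$ and $f'$. This again contradicts Lemma \ref{exchange}(b).

\medskip\noindent\textit{Step 2: midpoints control $\rho$.} Put $p(z)=z+e(z)/2$ and $v=p'-p=w+u/2$. Then $x_1'-z=\frac{e+e'}2+v$ and $x_1-z'=\frac{e+e'}2-v$. By Lemma \ref{exchange}(a), one of these vectors has length at least $1$. Hence
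\[
|u|^2/4\leq|\ip{e+e'}v|+|v|^2\leq2|\ip ev|+|u||v|+|v|^2 .
\]
Since $w=v-u/2$ and $\ip ew=\ip ev+|u|^2/4$, it follows that
\begin{equation}\label{mid}
\rho(z,z')\leq C\big(|v|+|\ip ev|^{1/2}\big).
\end{equation}

\medskip\noindent\textit{Step 3: discarding porous points.} Let $M=p(K)$, a compact set. For $z\in K$ and $0<\delta\leq1/6$ put
\[
O(z,\delta)=p(z)+\{y:|y|\leq\delta,\ -3\delta^2\leq\ip{e(z)}y\leq-2\delta^2\}.
\]
This set has measure at least $c\delta^{n+1}$. For $k\geq6$, let $K_k$ be the set of $z$ such that $O(z,\delta)$ meets $M$ for all $\delta\leq1/k$. Let $K_\infty=K\setminus\bigcup_kK_k$. We claim that $|x_1(K_\infty)|=0$.

If $O(z,\delta)$ meets $O(z',\delta')$ and $\delta'\leq2\delta$, then $|v|\leq3\delta$ and $|\ip ev|\leq15\delta^2+2\delta|u|$. Then \eqref{mid} gives $\rho\leq C(\delta+\sqrt{\delta\rho})$, so $\rho(z,z')\leq C\delta$.

Fix $\delta_0\in(0,1/6)$. For each $z\in K_\infty$ choose $\delta(z)\leq\delta_0$ with $O(z,\delta(z))\cap M=\emptyset$. The greedy selection in Vitali's covering lemma gives a countable disjoint subfamily $O(z_j,\delta_j)$ such that each $O(z',\delta(z'))$ meets some $O(z_j,\delta_j)$ with $\delta(z')\leq2\delta_j$. By \eqref{boxvol},
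\[
|x_1(K_\infty)|\leq C\sum_j\delta_j^{n+1}\leq C\sum_j|O(z_j,\delta_j)|\leq C|M^{\delta_0}\setminus M|.
\]
The right hand side tends to $0$ with $\delta_0$, which proves the claim.

\medskip\noindent\textit{Step 4: centers control $\rho$ on $K_k$.} We show that
\begin{equation}\label{inverse}
|u|\leq C\big(|w|+|\ip ew|^{1/2}\big)\qquad\text{if }z,z'\in K_k\text{ and }|u|\leq1/k .
\end{equation}
Let $t\in(0,1)$ be a small constant, put $\beta=t^2/32$, and suppose that $u\neq0$, $|w|\leq\beta|u|$ and $|\ip ew|\leq\beta|u|^2$. Then also $|\ip{e'}w|\leq2\beta|u|^2$. Put $\delta=t|u|$. Interchanging $z$ and $z'$ if necessary, we have
\[
\ip{f_0}u\geq0,\qquad|w|\leq\delta/4,\qquad|\ip ew|\leq\delta^2/16 .
\]
As $z\in K_k$, there is $\hat z\in K$ with $p(\hat z)=p(z)+y\in O(z,\delta)$. Then
\[
|p(\hat z)-z'|^2=|e/2+y-w|^2\leq\tfrac14-2\delta^2+\tfrac1{16}\delta^2+\tfrac{25}{16}\delta^2<\tfrac14 ,
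\]
so $|x_1(\hat z)-z'|<1$. Moreover, $\rho(z,\hat z)\leq C\delta$ by \eqref{mid}. Writing $\hat w=z'-\hat z$ and $\hat u=e(z')-e(\hat z)$, we get
\[
|\hat u-u|\leq C\delta,\qquad|\hat w|\leq C\delta,\qquad|\ip{e(\hat z)}{\hat w}|\leq C\delta^2,\qquad\ip{f_0}{\hat u}\geq-C\delta .
\]
If $t$ is small enough in terms of $\eta$, the pair $\hat z,z'$ satisfies \eqref{forbid}. This contradiction proves \eqref{inverse}.

\medskip\noindent\textit{Step 5: packing.} For $z\in K_k$ consider the boxes
\[
z+\{y:|y|\leq\delta,\ |\ip{e(z)}y|\leq\delta^2\}\subseteq K^\delta .
\]
If the boxes at $z$ and $z'$ meet, then $|w|\leq2\delta$ and $|\ip ew|\leq2\delta^2+\delta|u|$. For small $\delta$ we have $|u|\leq1/k$ by uniform continuity, and \eqref{inverse} gives $\rho(z,z')\leq C\delta$. A maximal disjoint family of these boxes has at most $C|K^\delta|\delta^{-n-1}$ members. By \eqref{boxvol}, $|x_1(K_k)|\leq C|K^\delta|$. This tends to $0$ with $\delta$, because $K$ is compact and null. Together with Step 3, this proves the lemma.
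\end{proof}

The last estimate concerns teams whose three points form a triangle, in the presence of a second choice for $x_2$.

\begin{lemma}\label{triangle}
Let $(d_1,d_2,d_3)$ and $(d_1,\tilde d_2,d_3)$ be sheets over the same compact set $K$. Suppose that, at each point of $K$, the vectors $d_1,d_2,\tilde d_2,d_3$ have length one and lie in a common two dimensional subspace. Suppose also that $d_1,d_2,d_3$ are pairwise linearly independent, and that $d_2,\tilde d_2$ are linearly independent. Then $|x_1(K)|=0$.
\end{lemma}

\begin{proof}
By compactness the independence conditions hold uniformly, and our constants depend on these uniform bounds. We assume that $K$ is $\eps$-small. Let $P=P(z)$ be the orthogonal projection onto the plane in the statement, and let $Q=I-P$. For $z,z'\in K$ put $L=\|P-P'\|$. Since $P$ and $P'$ have the same rank, $L=\|QP'\|$.

\medskip\noindent\textit{Step 1: the planes turn slowly.} We show that
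\begin{equation}\label{turn}
L\leq C\big(|w|+|Pw|^{1/2}\big).
\end{equation}
Suppose that $L>0$, $|w|\leq\eta L$ and $|Pw|\leq\eta L^2$, for a small constant $\eta$. Then $|P'w|\leq2\eta L^2$.

As $d_1',d_2'$ span the range of $P'$, there is $i\in\{1,2\}$ such that $q=Qd_i'$ satisfies $|q|\geq cL$. Put $q'=Q'd_i$. Then $q+q'=(P'-P)(d_i'-d_i)$ has length at most $\eps L$, so $|q'|\geq cL/2$.

Exchange $x_i$ and $x_i'$. Let $a$ be the vector in the range of $P$ with $\ip a{d_j}=1$ for both indices $j\neq i$. Then $|a|\leq C$. For small $s>0$ put $\zeta=z+sq+s^2|q|^2a$. We have
\begin{align*}
|x_j-\zeta|^2&=1-s^2|q|^2+s^4|q|^4|a|^2\qquad(j\neq i),\\
|x_i'-\zeta|^2&\leq1-2s|q|^2+C(s^2|q|^2+\eta L^2).
\end{align*}
In the second line we used $\ip{d_i'}q=|q|^2$ and $\ip{d_i'}w=\ip{d_i'}{P'w}$. Choosing first $s$ and then $\eta$ small makes all three distances less than $1$. The same construction with $q'$ gives a center for the other new tuple. Both old teams have cost $0$, so this contradicts Lemma \ref{exchange}(b) and proves \eqref{turn}.

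\medskip\noindent\textit{Step 2: the two choices of $x_2$ confine $K$.} Put $\tau=\tilde d_2+d_2$ and $\xi=\tilde d_2-d_2$. These vectors form an orthogonal basis of the range of $P$, and their lengths are bounded below. We show that
\begin{equation}\label{confine}
|Pw|\leq C\big(|\ip\tau w|+|w|^2\big).
\end{equation}
Apply Lemma \ref{exchange}(a), with $i=2$, to the team at $z$ containing $\tilde d_2$ and the team at $z'$ containing $d_2'$. It shows that $|d_2'+w|\geq1$ or $|\tilde d_2-w|\geq1$, that is,
\[
2\ip{d_2'}w\geq-|w|^2\qquad\text{or}\qquad2\ip{\tilde d_2}w\leq|w|^2 .
\]
We have $2d_2=\tau-\xi$, $2\tilde d_2=\tau+\xi$ and $|\ip{d_2'-d_2}w|\leq\eps|Pw|+L|w|$. In either case, therefore,
\[
\ip\xi w\leq|\ip\tau w|+|w|^2+2\eps|Pw|+2L|w| .
\]
Interchanging $d_2$ and $\tilde d_2$ gives the same bound for $-\ip\xi w$. Hence
\[
|Pw|\leq C\big(|\ip\tau w|+|w|^2+\eps|Pw|+L|w|\big).
\]
By \eqref{turn}, $L|w|\leq C|w|^2+C|w||Pw|^{1/2}$. Young's inequality and the smallness of $\eps$ now give \eqref{confine}.

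\medskip\noindent\textit{Step 3: packing.} Fix a value $\xi_0$ of $\xi$ on $K$. For $0<\delta\leq1/2$ put
\[
D(z)=z+\{y+t\xi_0:\ y\perp\xi(z),\ |y|\leq\delta,\ |P(z)y|\leq\delta^2,\ |t|\leq1\}.
\]
These sets lie in a fixed ball and have measure at least $c\delta^n$. We claim that if $D(z)$ meets $D(z')$, then
\begin{equation}\label{close}
|w|+L\leq C\delta,\qquad|Pw|\leq C\delta^2 .
\end{equation}
Indeed, in that case $w=y-y'+t\xi_0$, where $|y-y'|\leq2\delta$ and
\[
|P(y-y')|\leq\theta:=2\delta^2+L\delta .
\]
Note that $\ip\xi{\xi_0}\geq c$ and $|\ip\tau{\xi_0}|\leq C\eps$. Taking the inner product of $w$ with $\xi$ and with $\tau$ gives
\[
|t|\leq C(|Pw|+\theta),\qquad|\ip\tau w|\leq C(\theta+\eps|t|).
\]
In particular $|w|\leq C(\delta+|Pw|)$. Inserting these bounds in \eqref{confine} and using $|Pw|\leq\eps$, we obtain $|Pw|\leq C(\theta+\eps|Pw|)$, and so $|Pw|\leq C\theta$. Thus $|w|\leq C\delta$, and \eqref{turn} gives $L\leq C(\delta+\sqrt{L\delta})$. This proves \eqref{close}.

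Taking a maximal disjoint family of the sets $D(z)$, we find at most $C\delta^{-n}$ points $z\in K$ such that every $z'\in K$ satisfies \eqref{close} with one of them.

\medskip\noindent\textit{Step 4: the volume of the image.} Fix one of these points $z$, let $z'$ satisfy \eqref{close}, and put $y=x_1'-z=d_1'+w$. Then
\[
|y|^2=1+2\ip{d_1'}{P'w}+|w|^2=1+O(\delta^2),\qquad|Qy|\leq C\delta,\qquad|y-d_1|\leq\omega(\delta).
\]
Here $\omega(\delta)\to0$ as $\delta\to0$, independently of $z$, by the uniform continuity of $d_1$. So $Qy$ lies in an $(n-2)$-dimensional ball of radius $C\delta$. Also, $Py$ lies within $C\delta^2$ of the unit circle and within $\omega(\delta)$ of $d_1$. The set of such $y$ has measure at most $C\delta^n\omega(\delta)$. Summing over the points $z$ gives $|x_1(K)|\leq C\omega(\delta)$, and we let $\delta\to0$.
\end{proof}

\section{Monge solutions in the multi-marginal problem}

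\begin{theorem}\label{main}
Assume that $\mu_1$ is absolutely continuous with respect to Lebesgue measure, and that $n\leq2$ or $m\leq3$. Then \eqref{MK} has a Monge solution.
\end{theorem}

\begin{proof}
By Lemma \ref{split}, there is a Borel set $X$ of full $\mu_1$-measure such that each $x_1\in X$ is paired in $S_1$ with exactly one center $Z(x_1)$. The map $Z$ is continuous on $X$, since $S_1$ is compact. We may assume that $Z(X)\subseteq G$.

Let $N$ be the set of $z\in G$ for which at least one of $\pi_2^z,\dots,\pi_m^z$ is not a Dirac mass. By \eqref{supports} and Lemma \ref{split}, $N$ is covered by countably many Lipschitz hypersurfaces. Writing $z=Z(x_1)$, we partition $X$ into four Borel sets:
\begin{align*}
A_0&=\{|x_1-z|<1\},\\
A_1&=\{|x_1-z|=1,\ z\notin N\},\\
A_2&=\{|x_1-z|=1,\ z\in N,\ \pi_1^z(\{x_1\})=0\},\\
A_3&=\{|x_1-z|=1,\ z\in N,\ \pi_1^z(\{x_1\})>0\}.
\end{align*}

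\medskip\noindent\textit{Step 1: $\mu_1(A_3)=0$.} Suppose not. The map $Z$ is countable-to-one on $A_3$. By the Lusin--Novikov theorem and inner regularity, there is a compact set $E\subseteq A_3$ with $|E|>0$ such that $Z$ is injective on $E$ and $K=Z(E)$ lies in a single Lipschitz hypersurface. Then $d_1(z)=(Z|_E)^{-1}(z)-z$ is a continuous unit vector field on $K$, and $z+d_1(z)\in\spt\pi_1^z$.

If $n\leq2$, this contradicts Lemma \ref{plane}. If $m=2$, then \eqref{supports} and Lemma \ref{balance} force $\pi_2^z=\delta_{z-d_1(z)}$, contradicting $K\subseteq N$.

Now let $m=3$ and $n\geq3$. Shrinking $E$, and interchanging the indices $2$ and $3$ if necessary, we may assume that $\pi_2^z$ is not a Dirac mass for any $z\in K$. Let $z+d_2(z)$ and $z+\tilde d_2(z)$ be the lexicographically smallest and largest points of $\spt\pi_2^z$. Let $z+d_3(z)$ be the smallest point of $\spt\pi_3^z$. These are Borel functions, so by Lusin's theorem we may shrink $E$ again and assume that they are continuous. By \eqref{supports}, both $(d_1,d_2,d_3)$ and $(d_1,\tilde d_2,d_3)$ are sheets over $K$, and $d_2\neq\tilde d_2$.

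By Lemma \ref{antipodal}, the part of $K$ where one of $d_2,\tilde d_2,d_3$ equals $-d_1$ has null image under $x_1$. At any other point of $K$, at least one of $d_2,\tilde d_2$ differs from $-d_3$. By symmetry, consider the points where $d_2\neq-d_3$.

At such a point no two of $d_1,d_2,d_3$ are opposite unit vectors. By Lemma \ref{balance}, all three are unit vectors and $0$ is a combination of them with positive coefficients. They therefore span a plane and are pairwise independent. Lemma \ref{balance}, applied to the second sheet, shows that $\tilde d_2$ is a unit vector too. Both $-d_2$ and $-\tilde d_2$ lie in the convex cone generated by $d_1$ and $d_3$. This cone contains no line, so $d_2$ and $\tilde d_2$ are independent.

The points under consideration form a relatively open subset of $K$, hence a countable union of compact sets, and Lemma \ref{triangle} applies to each of these. We conclude that $|E|=|x_1(K)|=0$, a contradiction.

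\medskip\noindent\textit{Step 2: construction of the map.} Write $y=(x_2,\dots,x_m)$. For $j=0,1,2$ we define a Borel map $T$ on $A_j$ with two properties. It pushes $\mu_1|_{A_j}$ forward to the $y$-marginal of $\pi|_{\{x_1\in A_j\}}$, and $R(x_1,T(x_1))\leq1$ almost everywhere. By Step 1, $(Id,T)_\#\mu_1$ is then a Monge solution.

Let $\lambda^z=\pi_2^z\otimes\dots\otimes\pi_m^z$. For $x_1\in A_1$ the measure $\lambda^{Z(x_1)}$ is a Dirac mass, and we let $T(x_1)$ be its atom.

For $\nu$-almost every $z$, the measure $\pi_1^z$ is concentrated on $Z^{-1}(z)$, so its restriction to $A_2$ is non-atomic. Where this restriction is non-zero, let $\kappa^z$ be its normalization. Take $\Theta$ from the randomization principle, and put $T(x_1)=\Theta(Z(x_1),x_1)$ on $A_2$. The marginal is correct by \eqref{product}, and almost every tuple lies in the closed unit ball about $Z(x_1)$.

Finally, partition $A_0$ into countably many Borel sets $U$ such that $\operatorname{diam}U\leq1-|x_1-Z(x_1)|$ for all $x_1\in U$. Then every point of $U$ is within distance $1$ of every point of $\overline{Z(U)}$. Since $\mu_1|_U$ is non-atomic, some Borel map $(\zeta,T)$ pushes it forward to the $(z,y)$-marginal of $\pi|_{\{x_1\in U\}}$. For almost every $x_1\in U$, the tuple $(x_1,T(x_1))$ lies in the closed unit ball about $\zeta(x_1)$.
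\end{proof}

\begin{remark}[economic interpretation]
Suppose that the $\mu_i$ are the locations of $m$ categories of agents, and that each team, made of one agent from each category, must meet somewhere. Then $r$ is the smallest bound on commuting distance under which everybody can be matched. Under the hypotheses of Theorem \ref{main}, this bound is achieved by an assignment that is pure in the sense of \cite{CMN}: the location of the first member of a team determines the locations of the others. For $n=2$, the number of categories plays no role.
\end{remark}

\section{Examples and applications}

We now show that Theorem \ref{main} fails in all the remaining cases. Throughout this section $n\geq3$, $m\geq4$, and $\mu_1$ is an arbitrary compactly supported, absolutely continuous probability measure. After a dilation we may assume that $\spt\mu_1\subseteq\frac1{10}B$. We always take $\mu_i=\mu_1$ for $i\geq5$. The standard basis vectors are $\mathbf e_1,\dots,\mathbf e_n$.

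In both examples the marginals $\mu_2,\mu_3,\mu_4$ prescribe the law $\nu$ of the center, and force $x_2$ to be spread over an arc about each center. The next subsection provides measures $\nu$ for which the center must determine $x_1$.

\subsection{A rigid first marginal}

\begin{lemma}\label{rigid}
Let $\beta$ be a probability measure supported in the ball of radius $1/10$ about $0$ in $\R^{n-1}$. Suppose that
\begin{equation}\tag{D}\label{D}
\text{every convex function on $\R^{n-1}$ is differentiable $\beta$-almost everywhere.}
\end{equation}
Then there is a compactly supported probability measure $\nu$ on $\R^{n-1}\times\R$ with the following properties.
\begin{enumerate}
\item The first marginal of $\nu$ is $\beta$, and its conditional measures on the vertical lines are absolutely continuous.
\item Exactly one coupling of $\mu_1$ and $\nu$ is concentrated on $\{|x_1-z|\leq1\}$. It has the form $(Id,\Phi)_\#\mu_1$, where $\Phi$ is injective on a Borel set of full measure.
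\end{enumerate}
\end{lemma}

\begin{proof}
Write $x_1=(p,t)$ and $z=(\zeta,s)$, with $p,\zeta\in\R^{n-1}$. The law $\alpha$ of $p$ under $\mu_1$ is absolutely continuous. Put $k(v)=\sqrt{1-|v|^2}$, and consider the problem of maximizing $\int k(p-\zeta)$ over couplings of $\alpha$ and $\beta$.

Apply Kantorovich duality on the closed ball of radius $1/5$ \cite[Chapter 1]{San}. It gives mutually conjugate potentials with $\phi(p)+\psi(\zeta)\geq k(p-\zeta)$, with equality on the support of every optimal coupling. Both potentials are semiconvex, since $k(p-\zeta)$ is smooth there. So $\phi$ is differentiable $\alpha$-almost everywhere, and $\psi$ is differentiable $\beta$-almost everywhere by \eqref{D}. For every optimal coupling, therefore,
\[
\nabla\phi(p)=\nabla k(p-\zeta)=-\nabla\psi(\zeta)\quad\text{almost surely}.
\]
As $\nabla k$ is injective, each of $p$ and $\zeta$ determines the other. Thus the optimal coupling is unique, and it is induced by a map $F$ that is injective on a Borel set of full $\alpha$-measure.

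Define
\[
\Phi(p,t)=\big(F(p),\,t-k(p-F(p))\big),\qquad\nu=\Phi_\#\mu_1 .
\]
Then $\Phi$ is injective on a set of full measure, and $|x_1-\Phi(x_1)|=1$. Property 1 holds because the conditional law of $t$ given $p$ is absolutely continuous.

Now take any coupling of $\mu_1$ and $\nu$ with $|x_1-z|\leq1$. It satisfies $t-s\leq k(p-\zeta)$. The expectation of $t-s$ depends only on the marginals, and it equals the maximal value $\int k(p-F(p))\,d\alpha$. Hence the law of $(p,\zeta)$ is optimal, and $t-s=k(p-\zeta)$ almost surely. This means that $z=\Phi(x_1)$.
\end{proof}

We shall also use the following fact about independent fair binary digits $\sigma_1,\sigma_2,\dots$. \textit{For all large $k$, a given set of digit sequences of positive probability contains two sequences that differ only in the $k$-th digit.} It follows by approximating the set in measure by one that depends on finitely many digits.

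\subsection{Marginals that vanish on rectifiable sets}

\begin{theorem}\label{ex1}
There are compactly supported $\mu_2,\dots,\mu_m$, vanishing on all sets of $\sigma$-finite $(n-1)$-dimensional Hausdorff measure, such that under every solution of \eqref{MK} the conditional law of $x_2$ given $x_1$ is non-atomic. In particular, there is no Monge solution.
\end{theorem}

\begin{proof}
Fix a small $\lambda>0$. Put $v_k=\mathbf e_1+(-1)^k\lambda\mathbf e_2$, and let $\beta$ be the law of
\[
\zeta=\sum_{k\geq1}\sigma_k\lambda^kv_k+\sum_{j=3}^{n-1}s_j\mathbf e_j .
\]
Here the $\sigma_k$ are fair binary digits, the $s_j$ are uniform on $[0,\lambda]$, and all are independent. The first sum determines the digits.

We first check \eqref{D}. The vectors $v_1,v_2,\mathbf e_3,\dots,\mathbf e_{n-1}$ form a basis of $\R^{n-1}$. So there is $\eps>0$ such that no $\xi\neq0$ satisfies $|\ip\xi w|\leq\eps|\xi||w|$ for all $w$ in this basis.

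The non-differentiability set of a convex function $\phi$ is covered by countably many closed sets of the form
\[
F=\{\zeta:\partial\phi(\zeta)\text{ meets both }q+\varrho\overline B\text{ and }q'+\varrho\overline B\},\qquad0<2\varrho\leq\eps|q-q'| .
\]
By monotonicity of $\partial\phi$, every difference $w$ of two points of $F$ satisfies $|\ip{q-q'}w|\leq2\varrho|w|$. If $\beta(F)>0$, then Fubini's theorem and the fact about digits give non-zero differences parallel to each of the basis vectors. This contradicts the choice of $\eps$, so \eqref{D} holds.

Take $\nu$ and $\Phi$ from Lemma \ref{rigid}. Let
\[
b_2=\tfrac12\mathbf e_1+\tfrac{\sqrt3}2\mathbf e_2,\qquad b_3=\tfrac12\mathbf e_1-\tfrac{\sqrt3}2\mathbf e_2,\qquad b_4=-\mathbf e_1,
\]
and let $I_i$ be the arc of unit vectors in the span of $\mathbf e_1,\mathbf e_2$ that are within $\lambda$ of $b_i$. For $i=2,3,4$, let $\mu_i$ be the law of $z_i+a_i$, where $z_i$ has law $\nu$, and $a_i$ is uniform on $I_i$ and independent of $z_i$. Taking $z_i=\Phi(x_1)$, and $x_i=x_1$ for $i\geq5$, shows that $r\leq1$.

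Let $\gamma$ be any coupling with $R\leq1$ almost everywhere, and put $z=\bar z(x)$. On an enlarged probability space we may write $x_i=z_i+a_i$ for $i=2,3,4$, where each pair $(z_i,a_i)$ has the law just described. There are weights $\theta_i=1+O(\lambda)$, depending on $(a_2,a_3,a_4)$, with $\sum_{i=2}^4\theta_ia_i=0$. Summing the inequalities $|z_i+a_i-z|^2\leq1$ with these weights gives
\begin{equation}\label{weights}
2\sum_{i=2}^4\theta_i\ip{a_i}{z_i}+\sum_{i=2}^4\theta_i|z_i-z|^2\leq0 .
\end{equation}
Let $\sigma_k^{(i)}$ be the digits of $z_i$. Suppose that the digits of $z_2,z_3,z_4$ in all places before $k$ agree almost surely. Their contribution to the first sum cancels, and so
\[
\sum_{i=2}^4\theta_i\ip{a_i}{z_i}=\lambda^k\big(Y_k+O(\lambda)\big),\qquad Y_k=\tfrac12\sigma_k^{(2)}+\tfrac12\sigma_k^{(3)}-\sigma_k^{(4)},
\]
with an absolute implied constant. Since $2Y_k$ is an integer and $\lambda$ is small, \eqref{weights} gives $Y_k\leq0$. But $Y_k$ has mean zero. Hence $Y_k=0$ almost surely, and the $k$-th digits agree as well.

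By induction all digits agree, so the first sum in \eqref{weights} vanishes. Therefore $z_2=z_3=z_4=z$. It follows that $R=1$ almost surely, so $r=1$ and our argument applies to every solution of \eqref{MK}. Moreover, $z$ has law $\nu$, and $x_2-z$ is uniform on $I_2$ and independent of $z$. By Lemma \ref{rigid}, $x_1$ and $z$ determine each other. So, given $x_1$, the point $x_2$ is uniformly distributed on the arc $\Phi(x_1)+I_2$.

It remains to check the regularity of $\mu_2,\mu_3,\mu_4$. Given the digits of $z_i$, the law of $z_i+a_i$ is absolutely continuous with respect to $\mathcal H^{n-1}$ on a cylinder, the product of a unit circle with $\R^{n-2}$. This follows from property 1 in Lemma \ref{rigid}. Different digit sequences give cylinders whose intersection is $\mathcal H^{n-1}$-null. A set of $\sigma$-finite $\mathcal H^{n-1}$ measure therefore meets only countably many of the cylinders in positive measure. As the law of the digits is non-atomic, such a set is $\mu_i$-null.
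\end{proof}

\subsection{An example with only two singular marginals}

Here we use a theorem of Alberti \cite{A}: for $d\geq2$, the set where a convex function on $\R^d$ is not differentiable is covered, up to an $\mathcal H^{d-1}$-null set, by countably many $C^2$ hypersurfaces.

\begin{theorem}\label{ex2}
There are compactly supported $\mu_2,\dots,\mu_m$, all absolutely continuous except $\mu_3$ and $\mu_4$, such that \eqref{MK} has a unique solution, and under this solution the conditional law of $x_2$ given $x_1$ is non-atomic.
\end{theorem}

\begin{proof}
Let $\sigma_k(s)$ be the binary digits of $s\in[0,1]$. Define a Lipschitz function $g$ by $g(0)=0$ and
\[
g'(s)=1+\frac1{10}\sum_{k\geq1}2^{-k/2}(-1)^{\sigma_k(s)}\in\Big[\frac34,\frac54\Big].
\]
Changing the $k$-th digit changes $s$ by $2^{-k}$ and $g'(s)$ by $2^{-k/2}/5$. So $g'$ is not Lipschitz on any set of positive measure.

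For a small $\lambda>0$, let $\beta$ be the image of Lebesgue measure on $[0,1]^{n-2}$ under
\[
\Gamma(s)=\lambda\,(s_1,g(s_1),s_2,\dots,s_{n-2})\in\R^{n-1}.
\]
Suppose that $\beta$ charges a $C^2$ hypersurface, given locally by $\Psi=0$ with $\nabla\Psi\neq0$. The gradient of the Lipschitz function $\Psi\circ\Gamma$ vanishes almost everywhere on its zero set. At such points $\partial_1\Psi+g'\partial_2\Psi=0$ and $\partial_j\Psi=0$ for $j\geq3$. Hence $\partial_2\Psi\neq0$ and
\[
g'(s_1)=-(\partial_1\Psi/\partial_2\Psi)(\Gamma(s)).
\]
By Fubini's theorem, $g'$ is then Lipschitz on a set of positive measure, a contradiction. Since $\beta\ll\mathcal H^{n-2}$, Alberti's theorem gives \eqref{D}.

Take $\nu$ and $\Phi$ from Lemma \ref{rigid}, and denote coordinates by superscripts. Under $\nu$ we have $z^2=\lambda g(z^1/\lambda)$, and $(z^1,z^3,\dots,z^n)$ has an absolutely continuous law.

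Let $\mu_3$ and $\mu_4$ be the translates of $\nu$ by $\mathbf e_1$ and $-\mathbf e_1$. Let $\mu_2$ be the law of $z+a(\theta)$, where $z$ has law $\nu$, $a(\theta)=\cos\theta\,\mathbf e_1+\sin\theta\,\mathbf e_2$, and $\theta$ is uniform on $[0,\pi/2]$ and independent of $z$. The map $(z^1,\theta,z^3,\dots,z^n)\mapsto z+a(\theta)$ is Lipschitz, and its Jacobian is $\cos\theta+g'\sin\theta>0$ almost everywhere. So $\mu_2$ is absolutely continuous, by the area formula. As before, $r\leq1$.

Let $\gamma$ be any coupling with $R\leq1$ almost everywhere, and put $z=\bar z(x)$. Then $|x_3-x_4|\leq2$, while $\ip{x_3-x_4}{\mathbf e_1}$ has mean $2$. Hence $x_3-x_4=2\mathbf e_1$, which forces $x_3=z+\mathbf e_1$ and $x_4=z-\mathbf e_1$. In particular $r=1$ and $z$ has law $\nu$. By Lemma \ref{rigid}, $x_i=\Phi^{-1}(z)$ for $i=1$ and for $i\geq5$.

On an enlarged probability space write $x_2=\hat z+a(\theta)$, where $(\hat z,\theta)$ has the law that defines $\mu_2$. The inequality $|x_2-z|\leq1$ reads
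\[
2\ip{a(\theta)}{\hat z-z}+|\hat z-z|^2\leq0 .
\]
Since $g$ is strictly increasing, the inner product has the sign of $\hat z^1-z^1$. So $\hat z^1\leq z^1$. These two variables have the same law, and so they are equal almost surely. The inequality then gives $\hat z=z$.

This determines $\gamma$ completely. Given $x_1$, the point $x_2$ is uniformly distributed on a quarter circle about $\Phi(x_1)$.
\end{proof}

\subsection{The sharp range, and the limit $p\to\infty$}

Combining Theorem \ref{main} with either example gives the following classification.

\begin{corollary}
Let $n\geq1$ and $m\geq2$, and let $\mu_1$ be a compactly supported, absolutely continuous probability measure on $\R^n$. Then \eqref{MK} has a Monge solution for all compactly supported $\mu_2,\dots,\mu_m$ if and only if $n\leq2$ or $m\leq3$.
\end{corollary}

The second example also shows how the optimal maps for finite $p$ can degenerate.

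\begin{corollary}
For the marginals in Theorem \ref{ex2} and $2\leq p<\infty$, let $\gamma_p=(Id,T_p)_\#\mu_1$ be the unique minimizer for the cost \eqref{cp}, given by \cite{BFR}. Then $\gamma_p$ converges weakly as $p\to\infty$ to the solution of \eqref{MK}. There is no sequence $p_j\to\infty$ along which $T_{p_j}$ converges in $\mu_1$-measure.
\end{corollary}

\begin{proof}
We have $R^p/m\leq c_p\leq R^p$, so $\int R^p\,d\gamma_p\leq mr^p$. Hence $\gamma_p(\{R>r+\eps\})\to0$ for each $\eps>0$, and every weak limit point solves \eqref{MK}. By uniqueness, the whole family converges. A limit in measure of the maps $T_{p_j}$ would induce this solution, which is impossible by Theorem \ref{ex2}.
\end{proof}

\end{document}
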